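\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfX}{{\mathsf X}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\fu}{\overline f}
\newcommand{\fl}{\underline f}

\begin{document}

\title[A Hamilton-Jacobi PDE for logarithmic diffusion]{A short proof of well-posedness for the Hamilton-Jacobi PDE of a controlled logarithmic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton-Jacobi PDEs in spaces of measures, comparison principle, controlled gradient flows, logarithmic diffusion.}

\begin{abstract}
Feng, Mikami and Zimmer proved that a Hamilton-Jacobi equation on the probability measures of the circle has a unique viscosity solution, namely the value function of a controlled logarithmic diffusion. We give a short, self-contained proof of their theorem. In the first part, we obtain the comparison principle by maximizing the doubled function in its two variables alternately. The resulting viscosity inequalities telescope, so that only squared distances are needed as test functions, and neither the diffusion nor a Fisher information enters. In the second part, the Gibbs variational principle turns the singular diffusion equation into a single variational inequality. From it we construct the controlled trajectories and verify the viscosity inequalities for the value function.
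\end{abstract}
\maketitle

\section{Introduction}

\subsection{An overview}

In their study of hydrodynamic fluctuations of the Carleman gas, Feng, Mikami and Zimmer~\cite{FMZ} were led to a Hamilton-Jacobi equation with the singular drift $\frac12\partial_{xx}^2\log\rho$. Their main result, \cite[Theorem~1.2]{FMZ}, gives existence, uniqueness and a control representation of its solution. We reprove this result with the same definitions and hypotheses, together with the comparison principle~\cite[Theorem~2.1]{FMZ}. The heuristic derivation of the equation from particles, in Section~4 of that paper, is not our subject.

The obstacle to uniqueness is easy to describe. The test functions are squared distances to points of finite entropy. When one doubles the variables in the usual way~\cite{CIL}, the two components of a joint maximum point are not known to have finite entropy, so neither may be used to test the other.

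Two remedies for difficulties of this kind are well established. The first adds a small multiple of the entropy to the test functions; see Ishii~\cite{Ishii}, Feng and Kurtz~\cite{FK06}, and Feng and Katsoulakis~\cite{FK09}. This is the route of~\cite{FMZ}. It requires a second pair of Hamiltonians containing a Fisher information, and a proof that regularized sub- and super-solutions satisfy the new inequalities. That proof rests in turn on dissipation estimates for the diffusion. The second remedy perturbs the maximization by a distance built from the flow, following Tataru~\cite{Tataru} and Crandall and Lions~\cite{CL94}. Conforti, Kraaij and Tonon~\cite{CKT1} developed it for gradient flows in metric spaces, using Ekeland's principle and a quadruplication of variables. In~\cite{CKT2} they transferred their result to cylindrical test functions, and noted (Section~2.3 there) that they could not make this transfer for squared distances alone. Existence in the Wasserstein setting was then proved jointly with Tamanini~\cite{CKTT}.

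Our proof never looks for a joint maximum point. Given a point of finite entropy, the sub-solution property returns a maximizer in the first variable, and this again has finite entropy. The super-solution property then does the same in the second variable, and we repeat. The doubled function does not decrease along this sequence, while the errors in the viscosity inequalities form a telescoping sum. These two facts give the comparison principle, whether or not the sequence converges. Alternating maximization is a classical device in optimization (e.g., Csisz\'ar and Tusn\'ady~\cite{CT}), but we are not aware of an earlier use of it for this purpose.

For existence, \cite{FMZ} smooths the logarithm, invokes quasilinear parabolic theory, and then controls the negative mass and the logarithm of the approximate solutions. The viscosity inequalities are derived from resolvent identities. Here the simplification comes from classical ideas. We treat the diffusion as a gradient flow in $H_{-1}$, as Brezis~\cite{Brezis71} did for equations of porous medium type (see also Littig and Voigt~\cite{LV}). We construct it by the implicit Euler scheme~\cite{AGS}, which never leaves the probability measures. Positivity and all the required bounds on $\log\rho$ then come from the Gibbs variational principle. The viscosity inequalities follow by dynamic programming as in finite dimensions~\cite{BCD}, through the controlled variational inequality~\eqref{EVI}, which is also central in~\cite{FMZ} and has a Wasserstein counterpart in~\cite{CKTT}. All these steps are proved below. We use no existence theorem for evolution equations and no result from viscosity theory.

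\subsection{The setting}

Let $\cO:=\R/\Z$ and let $\sfX:=\mathcal P(\cO)$ be the set of probability measures on $\cO$. We identify an absolutely continuous measure with its density. Given $\alpha>0$ and a function $h$ on $\sfX$, the equation is formally $f-\alpha Hf=h$, where
\[
Hf(\rho)=\Big\langle \frac{\delta f}{\delta\rho},\frac12\partial_{xx}^2\log\rho\Big\rangle
+\frac12\int_\cO\Big|\partial_x\frac{\delta f}{\delta\rho}\Big|^2dx .
\]
The corresponding control system is
\begin{equation}\label{PDE}
\partial_t\rho=\frac12\partial_{xx}^2\log\rho+\partial_x\eta .
\end{equation}
A \emph{control} on $[0,T]$ is any $\eta\in L^2((0,T)\times\cO)$. For bounded continuous $h$, the payoff and the value functions are
\begin{align}
J_T(\rho,\eta)&:=\int_0^Te^{-s/\alpha}\Big(\frac{h(\rho(s))}{\alpha}-\frac12\|\eta(s)\|_{L^2}^2\Big)ds,\nonumber\\
W_T(\rho_0)&:=\sup\big\{J_T(\rho,\eta):(\rho,\eta)\text{ solves \eqref{PDE} on }[0,T],\ \rho(0)=\rho_0\big\},\nonumber\\
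R_\alpha h(\rho_0)&:=\limsup_{T\to\infty}W_T(\rho_0).\label{value}
\end{align}
Solutions of~\eqref{PDE} are meant in the sense of Definition~\ref{weak} below.

\subsection{Notations and definitions}

The Hilbert space $H_{-1}$ consists of the real distributions $m$ on $\cO$ whose Fourier coefficients satisfy $\hat m_0=0$ and
\begin{equation}\label{norm}
\|m\|_{-1}^2:=\sum_{j\neq0}\frac{|\hat m_j|^2}{(2\pi j)^2}<\infty .
\end{equation}
Equivalently, $\|m\|_{-1}$ is the supremum of $\langle m,\varphi\rangle$ over smooth $\varphi$ with $\|\partial_x\varphi\|_{L^2}\le1$. The inner product is written $(\cdot,\cdot)_{-1}$. We have $\|\partial_x\eta\|_{-1}\le\|\eta\|_{L^2}$, and $\partial_x$ maps the mean-zero functions in $L^2(\cO)$ isometrically onto $H_{-1}$. On $\sfX$ we use the metric and the entropy
\[
\sfd(\rho,\gamma):=\|\rho-\gamma\|_{-1},\qquad S(\rho):=\int_\cO\rho\log\rho\,dx,
\]
with $S(\rho):=+\infty$ if $\rho$ has no density. We need three standard facts, which are recalled in Appendix~\ref{app}.
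\begin{itemize}
\item[(P1)] $(\sfX,\sfd)$ is compact, $\sfd\le1$, and $\sfd$ metrizes weak convergence.
\item[(P2)] $S$ is convex, lower semicontinuous and finite on a dense set, and $S\ge S(1)=0$.
\item[(P3)] (Gibbs principle.) For $w\in C(\cO)$, the unique minimizer of $S(\gamma)-\langle w,\gamma\rangle$ over $\gamma\in\sfX$ is $e^w/\int_\cO e^w dx$.
\end{itemize}
By (P1), each $h\in C(\sfX)$ is bounded and uniformly continuous. We write $\omega_h$ for its minimal modulus of continuity.

\begin{definition}[{\cite[Definition~3.1]{FMZ}}]\label{weak}
Let $\eta$ be a control on $[0,T]$. A curve $\rho\in C([0,T];\sfX)$ is a \emph{weak solution} of~\eqref{PDE} if:
\begin{enumerate}
\item $\rho(t)$ has a density $\rho(t,x)$ for every $t>0$, measurable in $(t,x)$, and $\int_0^TS(\rho(t))\,dt<\infty$;
\item $\int_s^T\int_\cO\big(|\log\rho|+|\partial_x\log\rho|^2\big)\,dx\,dt<\infty$ for every $s\in(0,T)$;
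\item for all $\varphi\in C^\infty(\cO)$ and $0<s<t\le T$,
\[
\langle\varphi,\rho(t)-\rho(s)\rangle=\int_s^t\Big(\frac12\langle\partial_{xx}^2\varphi,\log\rho(r)\rangle-\langle\partial_x\varphi,\eta(r)\rangle\Big)dr .
\]
\end{enumerate}
\end{definition}

\subsection{Two Hamiltonians and the well-posedness theorem}

As in~\cite{FMZ}, the formal operator $H$ is replaced by an upper bound $H_0$ and a lower bound $H_1$. For $k\ge0$ and $S(\gamma)<\infty$, set
\begin{equation}\label{H0}
f_0:=\frac k2\sfd^2(\cdot,\gamma),\qquad
H_0f_0(\rho):=\frac k2\big(S(\gamma)-S(\rho)\big)+\frac{k^2}2\sfd^2(\rho,\gamma).
\end{equation}
For $k\ge0$ and $S(\rho)<\infty$, set
\begin{equation}\label{H1}
f_1:=-\frac k2\sfd^2(\rho,\cdot),\qquad
H_1f_1(\gamma):=\frac k2\big(S(\gamma)-S(\rho)\big)+\frac{k^2}2\sfd^2(\rho,\gamma).
\end{equation}
Here $0\cdot\infty:=0$; nothing below depends on whether $k=0$ is admitted. By (P2), $H_0f_0$ is upper semicontinuous and $H_1f_1$ is lower semicontinuous. For $h_0,h_1\in C(\sfX)$, consider
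\begin{align}
\fu-\alpha H_0\fu&\le h_0,\label{sub}\\
\fl-\alpha H_1\fl&\ge h_1.\label{super}
\end{align}

\begin{definition}[{\cite[Definition~1.1]{FMZ}}]\label{visc}
A function $\fu\colon\sfX\to\R$ is a \emph{sub-solution} of~\eqref{sub} if, for each $f_0$ in~\eqref{H0}, there is a maximum point $\rho$ of $\fu-f_0$ with
\[
\fu(\rho)-h_0(\rho)\le\alpha H_0f_0(\rho).
\]
A function $\fl\colon\sfX\to\R$ is a \emph{super-solution} of~\eqref{super} if, for each $f_1$ in~\eqref{H1}, there is a maximum point $\gamma$ of $f_1-\fl$ with
\[
\fl(\gamma)-h_1(\gamma)\ge\alpha H_1f_1(\gamma).
\]
\end{definition}

\begin{theorem}[Feng, Mikami and Zimmer]\label{main}
Let $\alpha>0$, $h\in C(\sfX)$ and $h_0=h_1=h$. Exactly one $f\in C(\sfX)$ is both a sub-solution of~\eqref{sub} and a super-solution of~\eqref{super}, and it is $f=R_\alpha h$.
\end{theorem}

Uniqueness is proved in Section~\ref{sec:cmp}, and existence with the representation in Section~\ref{sec:ex}. The two sections are independent.

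\section{The comparison principle}\label{sec:cmp}

The following is \cite[Theorem~2.1]{FMZ}, without the semicontinuity assumed there.

\begin{theorem}\label{cmp}
Let $\alpha>0$ and $h_0,h_1\in C(\sfX)$. If $\fu$ is a bounded sub-solution of~\eqref{sub} and $\fl$ is a bounded super-solution of~\eqref{super}, then
\[
\sup_\sfX(\fu-\fl)\le\sup_\sfX(h_0-h_1).
\]
\end{theorem}

\begin{proof}
Fix $k>0$, put $c:=\frac k2\sfd^2$, and define
\begin{align*}
\Phi(\rho,\gamma)&:=\fu(\rho)-\fl(\gamma)-c(\rho,\gamma),\\
U(\gamma)&:=\sup_{\rho}\big(\fu(\rho)-c(\rho,\gamma)\big),\\
M_k&:=\sup_{\rho,\gamma}\big(h_0(\rho)-h_1(\gamma)-c(\rho,\gamma)\big).
\end{align*}

\emph{Step 1: alternating maximization.} Start from any $\gamma_0$ with $S(\gamma_0)<\infty$. Given $\gamma_n$ of finite entropy, the sub-solution property provides a maximum point $\rho_n$ of $\Phi(\cdot,\gamma_n)$ with
\begin{equation}\label{a}
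\fu(\rho_n)-h_0(\rho_n)\le\alpha k\Big(\frac{S(\gamma_n)-S(\rho_n)}2+c(\rho_n,\gamma_n)\Big).
\end{equation}
This forces $S(\rho_n)<\infty$. The super-solution property therefore provides a maximum point $\gamma_{n+1}$ of $\Phi(\rho_n,\cdot)$ with
\begin{equation}\label{b}
\fl(\gamma_{n+1})-h_1(\gamma_{n+1})\ge\alpha k\Big(\frac{S(\gamma_{n+1})-S(\rho_n)}2+c(\rho_n,\gamma_{n+1})\Big).
\end{equation}
This forces $S(\gamma_{n+1})<\infty$, and the construction continues. No step decreases $\Phi$, so $\Phi(\rho_0,\gamma_1)\le\Phi(\rho_n,\gamma_{n+1})$ for every $n$.

\emph{Step 2: telescoping.} The supremum defining $U(\gamma_n)$ is attained at $\rho_n$, and $\rho_n$ is a competitor in the one defining $U(\gamma_{n+1})$. Hence
\[
c(\rho_n,\gamma_n)-c(\rho_n,\gamma_{n+1})\le U(\gamma_{n+1})-U(\gamma_n).
\]
Subtract~\eqref{b} from~\eqref{a}. The term $S(\rho_n)$ cancels, and with $G:=\frac12S-U$ we obtain
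\[
\Phi(\rho_0,\gamma_1)\le\Phi(\rho_n,\gamma_{n+1})\le M_k+\alpha k\big(G(\gamma_n)-G(\gamma_{n+1})\big).
\]
Average over $n=0,\dots,N-1$. Since $G(\gamma_0)<\infty$ and $G\ge-\sup_\sfX\fu$, letting $N\to\infty$ gives $\Phi(\rho_0,\gamma_1)\le M_k$.

\emph{Step 3: choice of the starting point.} Let $\sigma\in\sfX$. As $\sfd\le1$, the function $c$ is $k$-Lipschitz in each variable. By the maximality of $\gamma_1$ and of $\rho_0$,
\begin{align*}
M_k\ge\Phi(\rho_0,\gamma_1)\ge\Phi(\rho_0,\sigma)
&\ge U(\gamma_0)-\fl(\sigma)-k\,\sfd(\gamma_0,\sigma)\\
&\ge\fu(\sigma)-\fl(\sigma)-2k\,\sfd(\gamma_0,\sigma).
\end{align*}
By (P2) we may take $\gamma_0$ arbitrarily close to $\sigma$. Thus
\[
\sup_\sfX(\fu-\fl)\le M_k\le\sup_\sfX(h_0-h_1)+\sup_{0\le r\le1}\Big(\omega_{h_1}(r)-\frac k2r^2\Big),
\]
and the last term tends to $0$ as $k\to\infty$.
\end{proof}

The proof applies without change to any bounded metric space, any $S$ that is bounded below and finite on a dense set, and any bounded uniformly continuous $h_0,h_1$, apart from the Lipschitz constant of $c$ and the lower bound on $G$.

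\section{Existence of a solution through optimal control}\label{sec:ex}

\subsection{The diffusion equation with control}

Everything we need about~\eqref{PDE} is in the next lemma.

\begin{lemma}\label{flow}
For each $\rho_0\in\sfX$ and each control $\eta$ on $[0,T]$, equation~\eqref{PDE} has exactly one weak solution $\rho$ with $\rho(0)=\rho_0$. If $S(\gamma)<\infty$ and $t\in[0,T]$, then
\begin{multline}\label{EVI}
\frac12\sfd^2(\rho(t),\gamma)-\frac12\sfd^2(\rho_0,\gamma)\\
\le\int_0^t\Big(\frac{S(\gamma)-S(\rho(s))}2+\big(\partial_x\eta(s),\rho(s)-\gamma\big)_{-1}\Big)ds .
\end{multline}
If $\tilde\rho$ is the weak solution with data $\tilde\rho_0,\tilde\eta$, then
\begin{equation}\label{stab}
\sfd^2(\rho(t),\tilde\rho(t))\le\sfd^2(\rho_0,\tilde\rho_0)+2\int_0^t\|\eta(s)-\tilde\eta(s)\|_{L^2}\,ds .
\end{equation}
\end{lemma}

We first remove the logarithm from the equation, and then prove the lemma in two parts.

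\subsubsection{A variational form of the equation}

\begin{lemma}\label{gibbs}
Let $\rho\in\sfX$ and $m\in H_{-1}$. Then
\begin{equation}\label{subgr}
2(m,\rho-\gamma)_{-1}+S(\rho)\le S(\gamma)\qquad\text{for all }\gamma\in\sfX
\end{equation}
if and only if $\rho$ has a density with $\log\rho\in H^1(\cO)$ and $m=\frac12\partial_{xx}^2\log\rho$. In that case
\begin{equation}\label{logbd}
\|\log\rho\|_{L^\infty}\le\|\partial_x\log\rho\|_{L^2}=2\|m\|_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=\frac12\partial_{xx}^2w$, where $w\in H^1(\cO)\subset C(\cO)$ is unique up to a constant. The Fourier series of $w$ converges absolutely, so~\eqref{norm} gives $2(m,\rho-\gamma)_{-1}=-\langle w,\rho-\gamma\rangle$. Thus~\eqref{subgr} says that $\rho$ minimizes $S-\langle w,\cdot\rangle$. By (P3), this holds exactly when $\rho$ has a density with $\log\rho-w$ constant. Such a density is continuous with mean $1$, so $\log\rho$ vanishes at some point. Integrating $\partial_x\log\rho$ from that point gives~\eqref{logbd}.
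\end{proof}

We differentiate a curve in $\sfX$ by regarding $\rho-1$ as a curve in $H_{-1}$.

\begin{lemma}\label{equiv}
Let $\rho\in C([0,T];\sfX)$ have a density at every $t>0$, and let $\int_0^TS(\rho(t))\,dt<\infty$. Then $\rho$ is a weak solution of~\eqref{PDE} if and only if $\rho-1\in H^1((s,T);H_{-1})$ for all $s\in(0,T)$ and, for almost every $t$,
\begin{equation}\label{VI}
2\big(\dot\rho(t)-\partial_x\eta(t),\rho(t)-\gamma\big)_{-1}+S(\rho(t))\le S(\gamma)\qquad\text{for all }\gamma\in\sfX .
\end{equation}
\end{lemma}

\begin{proof}
For a weak solution, condition~(2) of Definition~\ref{weak} shows that $m:=\frac12\partial_{xx}^2\log\rho$ lies in $L^2((s,T);H_{-1})$. Condition~(3) says that $\rho(t)-\rho(s)=\int_s^t(m+\partial_x\eta)\,dr$. Lemma~\ref{gibbs} then gives~\eqref{VI}.

Conversely, the spatial mollifications of $\rho(t)$ are continuous in $(t,x)$, so their upper limit along a sequence is a jointly measurable version of the density. Apply Lemma~\ref{gibbs} with $m=\dot\rho(t)-\partial_x\eta(t)$. It shows that~\eqref{PDE} holds in $H_{-1}$ for almost every $t$, and~\eqref{logbd} gives condition~(2). Integration in time gives condition~(3).
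\end{proof}

\subsubsection{Estimates and uniqueness}

\begin{proof}[Proof of Lemma~\ref{flow}, first part]
A weak solution satisfies~\eqref{VI}, and $\frac d{dt}\sfd^2(\rho,\gamma)=2(\dot\rho,\rho-\gamma)_{-1}$ almost everywhere. Integrating over $[s,t]$ and letting $s\downarrow0$ proves~\eqref{EVI}. Next, take $\gamma=\tilde\rho(t)$ in~\eqref{VI}, take $\gamma=\rho(t)$ in the same inequality for $\tilde\rho$, and add. The entropies are finite for almost every $t$ and cancel. Since $\sfd\le1$, this leaves
\[
\frac d{dt}\sfd^2(\rho,\tilde\rho)\le2\big(\partial_x(\eta-\tilde\eta),\rho-\tilde\rho\big)_{-1}\le2\|\eta-\tilde\eta\|_{L^2}.
\]
This proves~\eqref{stab}, and with it uniqueness.
\end{proof}

\subsubsection{Approximate equations and existence}

In view of Lemma~\ref{equiv}, existence is a special case of a theorem of Brezis~\cite[Th\'eor\`eme~3.6]{Brezis73}. The compactness of $\sfX$ allows a short direct proof, which we give instead.

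\begin{proof}[Proof of Lemma~\ref{flow}, second part]
Put $g:=\partial_x\eta$ and $A:=\int_0^T\|g\|_{-1}^2dt$. Let $\tau:=T/N$, and let $g_n$ be the mean of $g$ over $I_n:=((n-1)\tau,n\tau]$. For $n=1,\dots,N$, use (P1) and (P2) to choose a minimizer $\rho_n\in\sfX$ of
\[
\rho\mapsto S(\rho)+\tau^{-1}\|\rho-\rho_{n-1}-\tau g_n\|_{-1}^2 ,
\]
and set $v_n:=(\rho_n-\rho_{n-1})/\tau$. Then $S(\rho_n)<\infty$. Compare $\rho_n$ with $\rho_n+\theta(\gamma-\rho_n)$, use the convexity of $S$, and let $\theta\downarrow0$. The result is
\begin{equation}\label{dVI}
2(v_n-g_n,\rho_n-\gamma)_{-1}+S(\rho_n)\le S(\gamma)\qquad\text{for all }\gamma\in\sfX .
\end{equation}
We draw two consequences. Since $2\tau(v_n,\rho_n-\gamma)_{-1}\ge\sfd^2(\rho_n,\gamma)-\sfd^2(\rho_{n-1},\gamma)$ and $\sfd\le1$, summation gives
\begin{equation}\label{d1}
\sfd^2(\rho_n,\gamma)+\tau\sum_{i=1}^nS(\rho_i)\le\sfd^2(\rho_0,\gamma)+n\tau S(\gamma)+2\sqrt{n\tau A}.
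\end{equation}
The choice $\gamma=\rho_{n-1}$ in~\eqref{dVI} gives
\begin{equation}\label{d2}
S(\rho_n)+\tau\|v_n\|_{-1}^2\le S(\rho_{n-1})+\tau\|g_n\|_{-1}^2 .
\end{equation}

Let $\rho^\tau$ be the piecewise affine curve in $\sfX$ with $\rho^\tau(n\tau)=\rho_n$. On $I_n$, set $\bar\rho^\tau:=\rho_n$ and $g^\tau:=g_n$. With $\gamma=1$, \eqref{d1} shows that $\int_0^TS(\bar\rho^\tau)\,dt\le C:=1+2\sqrt{TA}$. Hence, if $\tau\le s<T$, some index $1\le i\le s/\tau$ has $S(\rho_i)\le2C/s$. Summing~\eqref{d2} from $i+1$ onward, we get
\begin{equation}\label{d3}
S(\bar\rho^\tau(t))+\int_s^t\|\dot\rho^\tau\|_{-1}^2\,dr\le\frac{2C}s+A,\qquad s\le t\le T.
\end{equation}
By the Arzel\`a-Ascoli theorem and a diagonal argument, there are $\rho\in C((0,T];\sfX)$ and a sequence $\tau\to0$ such that, for every $s>0$, both $\rho^\tau$ and $\bar\rho^\tau$ tend to $\rho$ uniformly on $[s,T]$, and $\dot\rho^\tau\rightharpoonup\dot\rho$ weakly in $L^2((s,T);H_{-1})$. Also $g^\tau\to g$ in $L^2((0,T);H_{-1})$.

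We check the conditions of Lemma~\ref{equiv}. Lower semicontinuity and~\eqref{d3} give $S(\rho(t))<\infty$ for every $t>0$, and Fatou's lemma gives $\int_0^TS(\rho)\,dt\le C$. If $S(\gamma)<\infty$, then~\eqref{d1} yields
\[
\sfd^2(\rho(t),\gamma)\le\sfd^2(\rho_0,\gamma)+tS(\gamma)+2\sqrt{tA},
\]
so $\limsup_{t\downarrow0}\sfd(\rho(t),\rho_0)\le2\,\sfd(\rho_0,\gamma)$. Such $\gamma$ are dense, so $\rho(0):=\rho_0$ extends $\rho$ continuously. Finally, integrate~\eqref{dVI} over $[a,b]\subset(0,T]$ and pass to the limit, using Fatou's lemma for the entropy:
\[
\frac1{b-a}\int_a^b\Big(2(\dot\rho-g,\rho-\gamma)_{-1}+S(\rho)\Big)dt\le S(\gamma).
\]
Therefore~\eqref{VI} holds, for all $\gamma$ at once, at every common Lebesgue point of $\dot\rho-g$ and $S(\rho)$.
\end{proof}

\subsection{Dynamic programming}

From now on $h\in C(\sfX)$ and $f:=R_\alpha h$.

\begin{lemma}\label{dpp}
The function $f$ is continuous, $|f|\le\|h\|_\infty$, and for every $t>0$,
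\begin{equation}\label{DPP}
f(\rho_0)=\sup\big\{J_t(\rho,\eta)+e^{-t/\alpha}f(\rho(t))\big\}.
\end{equation}
The supremum is over controls $\eta$ on $[0,t]$, with $\rho$ the corresponding solution starting at $\rho_0$.
\end{lemma}

\begin{proof}
The control cost is nonnegative and $\eta=0$ is admissible, so $|W_T|\le\|h\|_\infty$. Use the same control from two initial points. By~\eqref{stab},
\[
|W_T(\rho_0)-W_T(\tilde\rho_0)|\le\omega_h(\sfd(\rho_0,\tilde\rho_0)).
\]
A control on $[0,t+T]$ is an arbitrary pair of controls on $[0,t]$ and $[t,t+T]$, and its solution restricts to a weak solution on each interval. Lemma~\ref{flow} therefore gives
\[
W_{t+T}(\rho_0)=\sup\big\{J_t(\rho,\eta)+e^{-t/\alpha}W_T(\rho(t))\big\}.
\]
In particular $|W_{t+T}-W_t|\le e^{-t/\alpha}\|h\|_\infty$. Thus $W_T\to f$ uniformly, and all the claims follow on letting $T\to\infty$.
\end{proof}

\begin{lemma}\label{exist}
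For $h_0=h_1=h$, the function $f$ is a sub-solution of~\eqref{sub} and a super-solution of~\eqref{super}. The inequalities of Definition~\ref{visc} hold at every maximum point.
\end{lemma}

\begin{proof}
Maximum points exist, because $f$, $f_0$ and $f_1$ are continuous and $\sfX$ is compact.

\emph{Sub-solution.} Let $f_0$ be as in~\eqref{H0}, and let $\rho_0$ maximize $f-f_0$. For $t\in(0,1]$, choose a pair $(\rho^t,\eta^t)$ that comes within $t^2$ of the supremum in~\eqref{DPP}. With $K_t:=\frac12\int_0^t\|\eta^t(s)\|_{L^2}^2ds$, we have
\begin{equation}\label{near}
f(\rho_0)-t^2\le\int_0^te^{-s/\alpha}\frac{h(\rho^t(s))}\alpha\,ds+e^{-t/\alpha}\big(f(\rho^t(t))-K_t\big).
\end{equation}
Hence $K_t$ is bounded for $t\le1$. By~\eqref{stab}, the squared distance between $\rho^t$ and the uncontrolled solution from $\rho_0$ is at most $2\sqrt{2tK_t}$ on $[0,t]$. The latter solution is continuous, so
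\begin{equation}\label{close}
\sup_{0\le s\le t}\sfd(\rho^t(s),\rho_0)\to0\qquad\text{as }t\downarrow0 .
\end{equation}
We now use the maximality of $\rho_0$, then~\eqref{EVI} multiplied by $k$, together with $k(\partial_x\eta,\rho-\gamma)_{-1}\le\frac12\|\eta\|_{L^2}^2+\frac{k^2}2\sfd^2(\rho,\gamma)$. They give
\[
f(\rho^t(t))-f(\rho_0)\le f_0(\rho^t(t))-f_0(\rho_0)\le K_t+\int_0^tH_0f_0(\rho^t(s))\,ds .
\]
When this is inserted in~\eqref{near}, $K_t$ cancels:
\[
(1-e^{-t/\alpha})f(\rho_0)-t^2\le\int_0^t\Big(e^{-s/\alpha}\frac{h(\rho^t(s))}\alpha+e^{-t/\alpha}H_0f_0(\rho^t(s))\Big)ds .
\]
Divide by $t$ and let $t\downarrow0$. By~\eqref{close} and the upper semicontinuity of $H_0f_0$, we get $f(\rho_0)-h(\rho_0)\le\alpha H_0f_0(\rho_0)$.

\emph{Super-solution.} Let $f_1=-\frac k2\sfd^2(\rho,\cdot)$ be as in~\eqref{H1}, and let $\gamma_0$ maximize $f_1-f$. Take the time-independent, mean-zero control $\eta$ with $\partial_x\eta=k(\rho-\gamma_0)$, so that $\|\eta\|_{L^2}=k\,\sfd(\rho,\gamma_0)$. Let $\gamma(\cdot)$ be the corresponding solution from $\gamma_0$. Maximality and~\eqref{EVI}, with reference point $\rho$, give
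\begin{align*}
f(\gamma(t))-f(\gamma_0)&\ge f_1(\gamma(t))-f_1(\gamma_0)\\
&\ge\int_0^t\Big(\frac k2\big(S(\gamma(s))-S(\rho)\big)+k^2\big(\rho-\gamma_0,\rho-\gamma(s)\big)_{-1}\Big)ds .
\end{align*}
On the other hand, by~\eqref{DPP},
\[
(1-e^{-t/\alpha})f(\gamma_0)\ge J_t(\gamma,\eta)+e^{-t/\alpha}\big(f(\gamma(t))-f(\gamma_0)\big).
\]
Combine the two, divide by $t$ and let $t\downarrow0$. Since $\gamma(\cdot)$ is continuous and $S$ is lower semicontinuous,
\begin{align*}
\frac{f(\gamma_0)-h(\gamma_0)}\alpha
&\ge-\frac{k^2}2\sfd^2(\rho,\gamma_0)+\frac k2\big(S(\gamma_0)-S(\rho)\big)+k^2\sfd^2(\rho,\gamma_0)\\
&=H_1f_1(\gamma_0).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{dpp} and~\ref{exist}, $R_\alpha h$ is continuous and is both a sub-solution and a super-solution. Any two such functions coincide, by Theorem~\ref{cmp} applied in both orders.
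\end{proof}

\appendix
\section{Standard properties of $\sfX$ and $S$}\label{app}

For (P1), the Fourier coefficients of $\rho-\gamma$ have modulus at most $2$, so~\eqref{norm} gives $\sfd^2\le\sum_{j\ne0}(\pi j)^{-2}=\frac13$. By dominated convergence in the same series, weak convergence implies convergence in $\sfd$. The weak topology on $\sfX$ is compact and metrizable, so the two topologies agree.

For (P3), put $Z:=\int_\cO e^wdx$ and $\mu:=e^w/Z$. If $\gamma$ has a density, then
\[
S(\gamma)-\langle w,\gamma\rangle+\log Z=\int_\cO\frac\gamma\mu\log\frac\gamma\mu\;\mu\,dx\ge0
\]
by Jensen's inequality. Since $r\log r$ is strictly convex, equality holds only for $\gamma=\mu$.

For (P2), the case $w=0$ gives $S\ge S(1)=0$. Convexity and lower semicontinuity follow from the Donsker-Varadhan formula~\cite[Lemma~1.4.3]{DE},
\[
S(\rho)=\sup_{w\in C(\cO)}\Big(\langle w,\rho\rangle-\log\int_\cO e^wdx\Big).
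\]
The mollifications of any $\rho\in\sfX$ have bounded densities and converge weakly to $\rho$, so $S$ is finite on a dense set.

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta, \emph{Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{Brezis71} H.~Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in: Contributions to nonlinear functional analysis, Academic Press, New York, 1971, 101--156.

\bibitem{Brezis73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CKTT} G.~Conforti, R.~C. Kraaij, L.~Tamanini and D.~Tonon, \emph{Hamilton-Jacobi equations for Wasserstein controlled gradient flows: existence of viscosity solutions}, arXiv:2401.02240.

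\bibitem{CKT1} G.~Conforti, R.~C. Kraaij and D.~Tonon, \emph{Hamilton-Jacobi equations for controlled gradient flows: the comparison principle}, J. Funct. Anal. \textbf{284} (2023), no.~9, Paper No.~109853.

\bibitem{CKT2} G.~Conforti, R.~C. Kraaij and D.~Tonon, \emph{Hamilton-Jacobi equations for controlled gradient flows: cylindrical test functions}, arXiv:2302.06571.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{CL94} M.~G. Crandall and P.-L. Lions, \emph{Hamilton-Jacobi equations in infinite dimensions. VI. Nonlinear $A$ and Tataru's method refined}, in: Evolution equations, control theory, and biomathematics, Lecture Notes in Pure and Appl. Math. \textbf{155}, Dekker, New York, 1994, 51--89.

\bibitem{CT} I.~Csisz\'ar and G.~Tusn\'ady, \emph{Information geometry and alternating minimization procedures}, Statist. Decisions, Suppl.~1 (1984), 205--237.

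\bibitem{DE} P.~Dupuis and R.~S. Ellis, \emph{A weak convergence approach to the theory of large deviations}, Wiley, New York, 1997.

\bibitem{FK09} J.~Feng and M.~Katsoulakis, \emph{A comparison principle for Hamilton-Jacobi equations related to controlled gradient flows in infinite dimensions}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 275--310.

\bibitem{FK06} J.~Feng and T.~G. Kurtz, \emph{Large deviations for stochastic processes}, Math. Surveys Monogr. \textbf{131}, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{FMZ} J.~Feng, T.~Mikami and J.~Zimmer, \emph{A Hamilton-Jacobi PDE associated with hydrodynamic fluctuations from a nonlinear diffusion equation}, Comm. Math. Phys. \textbf{385} (2021), 1--54; arXiv:1903.00052.

\bibitem{Ishii} H.~Ishii, \emph{Viscosity solutions for a class of Hamilton-Jacobi equations in Hilbert spaces}, J. Funct. Anal. \textbf{105} (1992), 301--341.

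\bibitem{LV} S.~Littig and J.~Voigt, \emph{Porous medium equation and fast diffusion equation as gradient systems}, Czechoslovak Math. J. \textbf{65} (2015), 869--889.

\bibitem{Tataru} D.~Tataru, \emph{Viscosity solutions of Hamilton-Jacobi equations with unbounded nonlinear terms}, J. Math. Anal. Appl. \textbf{163} (1992), 345--392.

\end{thebibliography}
\end{document}
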